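\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\prsum}{\mathop{{\sum}'}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\stat}[2]{\par\medskip\textsc{#1.} \emph{#2}\par\medskip}
\newcommand{\sect}[1]{\par\bigskip\textbf{#1}\par\medskip}

\begin{document}

\begin{flushleft}
MSC 11L05
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{The sharp bound for Kloosterman sums with multiplicative coefficients}
\end{center}

\textbf{Abstract.} We consider the sums
\[
S_{q}(x;f)=\prsum_{n\le x}f(n)e_{q}(an^{*}+bn),
\]
where $q$ is an arbitrary large modulus, $(a,q)=1$, and $f$ is multiplicative with $|f|\le 1$. We prove that $S_q(x;f)\ll x/\log x$ for $\sqrt q\,(\log q)^{A}\le x\le q$, where $A$ is an absolute constant. This order is best possible, and for prime $q$ and $b=0$ we find the extremal value asymptotically. We also prove that $S_q(x;f)\ll x(\log\log\log q)^2/\log q$ for $q^{1/4+\vep}\le x\le q$, and for $x=q^{\theta}$ with any fixed $\theta\in(0,1]$ other than $\frac14,\frac16,\frac18,\dots$. Both bounds improve a theorem of M.A.~Korolev.

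\sect{\S 1. Introduction}

Let $q$ be a large integer, let $a,b$ be integers with $(a,q)=1$, and put $e_q(v)=e^{2\pi iv/q}$. This paper concerns the incomplete Kloosterman sum
\[
S_{q}(x;f)=\prsum_{n\le x}f(n)e_{q}(an^{*}+bn)
\]
weighted by a multiplicative function $f$. The summation is over $(n,q)=1$, and $n^*$ is the inverse of $n$ modulo $q$.

The case $f=\mu$ was treated in \cite{HPS}, \cite{WZ} and \cite{Deng}. K.~Gong and C.~Jia \cite{GJ} allowed any multiplicative $f$ with $|f|\le1$. For $b=0$ and $q^{1/2+\vep}\le x\le q$ they saved a factor $(\log\log x)^{1/2}$. In the same range and for every $b$, M.A.~Korolev \cite[Theorem 1]{K} proved that
\begin{equation}\label{kor}
|S_q(x;f)|\le 562\,x\,\frac{\log\log q}{\vep\log q}.
\end{equation}
For $x$ closer to $\sqrt q$ he saved at most a power of $\log\log q$, under restrictions on the divisor function $\tau(q)$ \cite[Theorems 2--4]{K}. Korolev and I.E.~Shparlinski \cite{KS} later obtained the saving in (\ref{kor}) for trace functions twisted by $\mu$.

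Sums shorter than $\sqrt q$ are studied by the method of A.A.~Karatsuba \cite{Kar}. For $x=q^\theta$ with fixed $\theta<\frac12$ and $b=0$, it has given the bound $x(\log q)^{-1/2+o(1)}$. This is due to J.~Bourgain and M.Z.~Garaev \cite{BG1}, \cite{BG2} for $f=1$. For prime $q$ and general $f$, see the remarks in \cite[\S3]{K}.

Our purpose is to find the true order of the left side of (\ref{kor}) in the worst case, and to come close to that order for much shorter sums. In the statements below $f$ is multiplicative, $|f|\le1$, and all estimates are uniform in $a$, $b$ and $f$.

\stat{Theorem 1}{There is an absolute constant $A$ such that, for every sufficiently large integer $q$ and $\sqrt q\,(\log q)^A\le x\le q$,
\[
S_q(x;f)\ll \frac{x}{\log x}.
\]
The implied constant is absolute.}

\stat{Theorem 2}{Let $0<\vep\le0.1$ be fixed and let $q$ be a sufficiently large integer. Suppose that $x=q^{\theta}$, where $0<\theta\le1$ and $|\theta-\frac1{2j}|\ge\vep$ for all integers $j\ge2$. Then
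\[
S_q(x;f)\ll_{\vep} x\,\frac{(\log\log\log q)^2}{\log q}.
\]
In particular, this holds for $q^{1/4+\vep}\le x\le q$.}

Theorem 2 improves each of Theorems 1--4 of \cite{K}, in the range and in the saving, and it needs no condition on $\tau(q)$. The next two statements show that Theorem 1 is sharp.

\stat{Theorem 3}{For any $q,a,b,x$ there is a completely multiplicative $f$ with $|f|=1$ such that $|S_q(x;f)|$ is at least the number of primes $p\le x$, $p\nmid q$. For $x\ge q^{\vep}$ this number is $(1+o(1))x/\log x$.}

\stat{Theorem 4}{Let $q\to\infty$ through primes, let $b=0$, and let $x$ be as in Theorem 1. Then
\[
\sup_f|S_q(x;f)|=(\kappa+o(1))\frac{x}{\log x},
\]
where
\[
\kappa=\sup_f\sum_{j=1}^{\infty}\frac{I_j(f)}{j(j+1)},\qquad I_j(f)=\int_0^1\Bigl|\sum_{d\le j}f(d)e^{2\pi i t\,j!/d}\Bigr|\,dt .
\]
One has $1<\kappa<1.87$.}

It is natural to expect the bound $x/\log x$ for all $x\ge q^{\vep}$. We do not prove this. Theorem 2 misses it by the factor $(\log\log\log q)^2$ and leaves out the exponents $\frac14,\frac16,\dots$, which are also exceptional in \cite[Corollary 1]{BG2}.

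The bound (\ref{kor}) comes from a trivial estimate for the integers with no prime factor between a power of $\log q$ and a power of $q$. We find cancellation among these integers too. The main new tool is Lemma 6, which exploits two prime factors that may be as small as a power of $\log\log q$. Lemma 4 is an unbalanced form of Karatsuba's method. The use of Cauchy's inequality in the proof of Theorem 1, and the example in Theorem 3, follow the work of H.L.~Montgomery and R.C.~Vaughan \cite{MV} on linear phases.

\sect{\S 2. Auxiliary assertions}

Write $L=\log q$, $\ell=\log\log q$ and $e(t)=e^{2\pi it}$. The letters $p,\varpi$ denote primes. The largest and smallest prime factors of $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1)=1$ and $P^-(1)=\infty$.

In the lemmas we do not assume that $(a,q)=1$. We put $F(n)=F_{a,b}(n)=e_q(an^*+bn)$ if $(n,q)=1$, and $F(n)=0$ otherwise. If $(d,q)=1$, then $F(dn)=F_{ad^*,bd}(n)$ and $(ad^*,q)=(a,q)$. Hence every estimate for $F(n)$ applies equally to $F(dn)$.

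We call $M=q^\theta$ \emph{$\eta$-admissible} if $0<\theta\le1$ and $|\theta-\frac1{2j}|\ge\eta$ for all integers $j\ge2$. This implies $\theta\ge\eta$. Fix $0<\vep\le0.1$ and set
\[
k=\lceil1/\vep\rceil,\qquad c=\frac{\vep}{40k},\qquad C=\lceil 1/c\rceil,\qquad \sigma=\frac1{160C},
\]
\[
W=q^{c},\qquad Y=L^{C},\qquad y=\ell^{\,10/\sigma}.
\]
Implied constants may depend on $\vep$, and $q$ is large in terms of $\vep$. \emph{The letter $r$ always denotes a positive integer with $(r,q)=1$ and $P^-(r)>W$.} The value $r=1$ is allowed.

\stat{Lemma 1}{If $R\ge W$, the number of $r\le R$ is $O(R/L)$. If $z\ge30$ and $U\ge1$, then
\[
\sum_{d\ge U,\ P^+(d)\le z}\frac{\tau(d)}{d}\ll U^{-1/\log z}(\log z)^2 .
\]}

The first statement is the standard sieve bound (see \cite[Lemma 1]{K}). For the second, multiply each term by $(d/U)^{1/\log z}$ and estimate the Euler product by Mertens' theorem.

\medskip
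Let $E_j(M)$ be the number of solutions of
\[
m_1^*+\dots+m_j^*\equiv m_{j+1}^*+\dots+m_{2j}^*\pmod q
\]
in positive integers $m_i\le M$ coprime to $q$. Bourgain and Garaev \cite[Theorem 1]{BG2} proved that, for every modulus $q$ and $M\ge3$,
\begin{equation}\label{bg}
E_j(M)\ll_j(\log M)^{4j^2}M^{2j}\bigl(M^{j-1}q^{-1}+M^{-j}\bigr).
\end{equation}

\stat{Lemma 2}{Let $0<\eta\le0.1$ and let $j\ge1/\eta$ be an integer. If $M$ is $\eta$-admissible, then $E_j(M)\ll_{\eta,j}M^{2j}q^{-1/2-\eta}$.}

\textsc{Proof.} Since $E_{j+1}(M)\le M^2E_j(M)$, it suffices to prove the bound for one index not exceeding $1/\eta$. Let $M=q^\theta$. If $\theta<\frac14$, apply (\ref{bg}) with the index $i\ge3$ for which $\frac1{2i}<\theta<\frac1{2i-2}$. Then $i\le1/\eta$, and both $M^{i-1}q^{-1}$ and $M^{-i}$ are at most $q^{-1/2-2\eta}$.

If $\theta\ge\frac14+\eta$, the claim follows from
\begin{equation}\label{hb}
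E_2(M)\le q^{o(1)}\bigl(M^{7/2}q^{-1/2}+M^2\bigr).
\end{equation}
This bound goes back to D.R.~Heath-Brown \cite{HB}, and we include a proof valid for all $q$. Let $w(\lambda)$ count the pairs $m_1,m_2\le M$ with $m_1^*+m_2^*\equiv\lambda$. Then $w(\lambda)\le M$ and $\sum w(\lambda)\le M^2$. By Dirichlet's theorem, $v\lambda\equiv u\pmod q$ for some integers $1\le v\le\sqrt{qM}$ and $|u|\le\sqrt{q/M}$.

Suppose that $u\ne0$. Each pair satisfies $v(m_1+m_2)-um_1m_2=qz$ with $|z|\le3M^{3/2}q^{-1/2}$, and so
\[
(um_1-v)(um_2-v)=v^2-uqz .
\]
The left side vanishes for at most two pairs. The divisor bound therefore gives $w(\lambda)\le q^{o(1)}(M^{3/2}q^{-1/2}+1)$.

If $u=0$, then $(m_1+m_2,q)=(\lambda,q)\ge\sqrt{q/M}$. There are at most $2\tau(q)M^{5/2}q^{-1/2}$ such pairs in all. Summing $w(\lambda)^2$ over both cases gives (\ref{hb}). $\Box$

\medskip
The next lemma is the completion bound without the usual factor $\tau(q)$.

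\stat{Lemma 3}{For $1\le X\le q$ and any integers $a,b$,
\[
\sum_{n\le X}F(n)\ll (a,q)^{1/2}L^3X^{1/2}q^{1/4}.
\]}

\textsc{Proof.} We may assume that $X>\sqrt q$. Put $H=q/X$ and $\Kl(h)=\sum_{n\bmod q}F_{a,h}(n)$. Completing the sum, we get
\begin{equation}\label{compl}
\sum_{n\le X}F(n)\ll\sum_{|h|\le q/2}\frac{|\Kl(b+h)|}{H+|h|}.
\end{equation}
List the prime powers that exactly divide $q$. Multiply them in turn for as long as the product is at most $H$, call this product $q_1$, and set aside the next prime power. Repeat this with the rest of the list to obtain $q_2\le H$, and again set aside one prime power. The product of those still left is at most $q/H^2$. Hence $q=q_1q_2q_3$ with pairwise coprime factors, and
\[
\tau(q_3)\ll L^2(q/H^2)^{1/4}=L^2X^{1/2}q^{-1/4}.
\]
By the Chinese remainder theorem, $\Kl(h)=\prod_{i}\Kl_i(h)$, where
\[
\Kl_i(h)=\prsum_{n\bmod q_i}e_{q_i}\bigl(c_i(an^*+hn)\bigr),\qquad (c_i,q_i)=1 .
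\]
The Weil--Estermann bound \cite{Est} gives $|\Kl_3(h)|\le\tau(q_3)(a,q)^{1/2}q_3^{1/2}$. For $i=1,2$, Parseval's identity shows that the sum of $|\Kl_i(h)|^2$ over any $\lceil H\rceil$ consecutive integers is at most $2Hq_i$. By Cauchy's inequality, the sum of $|\Kl(h)|$ over these integers is at most $2H\tau(q_3)(a,q)^{1/2}q^{1/2}$. Substituting this in (\ref{compl}) proves the lemma. $\Box$

\stat{Lemma 4}{Let $M$ be $\vep$-admissible, $Y\le N\le W$ and $(a,q)\le W$. Then, for any $|\gamma_p|\le1$ and any $T_m\in[N,2N]$,
\[
\sum_{m\le M}\Bigl|\sum_{N<p\le T_m}\gamma_pF(mp)\Bigr|\ll MN^{1-5c}.
\]}

\textsc{Proof.} Omit all $m$ and $p$ not coprime to $q$, and put $\delta=N^{-5c}$. It suffices to show that the inner sum exceeds $2\delta N$ in modulus for only $O(M/N)$ values of $m$. Divide these values into $O(N^4)$ classes according to $\lfloor T_m\rfloor$ and $\lfloor N^3\{bm/q\}\rfloor$. For each class $\mathcal E$ there are numbers $|\gamma_p'|\le1$ such that
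\begin{equation}\label{cls}
\Bigl|\sum_{N<p\le2N}\gamma'_pe_q(am^*p^*)\Bigr|\ge\delta N\qquad(m\in\mathcal E).
\end{equation}

Let $h$ be the largest integer with $2h(2N)^{2h-1}<q$. Then $2\le h\le L/\log N<N$. Let $w(\lambda)$ be the number of representations $\lambda\equiv p_1^*+\dots+p_h^*\pmod q$ with $N<p_i\le2N$. Clearing denominators shows that two representations of the same $\lambda$ have the same sum $\sum1/p_i$. Since $p_i>h$, they differ only by a permutation. Thus $w(\lambda)\le h!$, and also $\sum w(\lambda)\le N^h$. The maximality of $h$ gives
\[
h!\,N^{-h}\le(4L)^hNq^{-1/2}\le q^{2/C+c-1/2}\le q^{3c-1/2}.
\]
Raise (\ref{cls}) to the power $h$ and sum over $\mathcal E$. For suitable $|\zeta_m|=1$, H\"older's inequality gives
\begin{align*}
(\delta N)^h|\mathcal E|&\le\sum_{\lambda\bmod q}w(\lambda)\Bigl|\sum_{m\in\mathcal E}\zeta_me_q(a\lambda m^*)\Bigr|\\
&\le N^h\bigl(h!\,N^{-h}(a,q)\,q\,E_k(M)\bigr)^{1/(2k)}.
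\end{align*}
By Lemma 2, the last expression is
\[
\ll N^hMq^{(4c-\vep)/(2k)}\le N^hMq^{-10c}.
\]
As $\delta^{-h}\le q^{5c}$, we obtain $|\mathcal E|\ll Mq^{-5c}\le MN^{-5}$. Summing over the classes completes the proof. $\Box$

\stat{Lemma 5}{Let $(a,q)\le W$ and $1\le D\le R\le q$. For any real $\xi$, the number of $r\le R$ with $\|ar^*/q-\xi\|\le1/D$ is $O(RD^{-1/2})$. Here $\|\cdot\|$ is the distance to the nearest integer.}

\textsc{Proof.} Choose $1\le v\le\sqrt D$ with $\|v\xi\|\le D^{-1/2}$. Since $v<q/W$, we have $va\equiv a_1\pmod q$ with $0<a_1<q$. Each $r$ in question satisfies $a_1r^*\equiv s\pmod q$ for some $|s|\le2qD^{-1/2}$. Hence $rs=a_1+qt$ with $|t|\le3RD^{-1/2}$. The integer $a_1+qt$ is non-zero and has at most $3/c$ prime factors exceeding $W$, counted with multiplicity. So each $t$ arises from at most $2^{3/c}$ values of $r$. $\Box$

\stat{Lemma 6}{Let $(a,q)\le W\le R\le q$ and $\ell^{10}\le N\le N_1\le Y$. Then, for any $|\gamma(p,\varpi)|\le1$ and any real numbers $T_r$,
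\[
\sum_{r\le R}\ \Bigl|\sum_{\substack{N_1<p\le2N_1,\ N<\varpi\le2N\\ p\varpi\le T_r}}\gamma(p,\varpi)F(rp\varpi)\Bigr|\ll\frac RL\,N_1N^{1-\sigma}.
\]}

\textsc{Proof.} Omit the primes dividing $q$, and assume, as we may, that $0\le T_r\le4Y^2$. Put
\[
h=4C,\qquad K=\lfloor N^{1/h}\rfloor\le L^{1/4},\qquad J=K\lceil\ell\rceil,\qquad\delta=N^{-\sigma}=N^{-1/(40h)}.
\]
Divide the primes $p$ into at most $2N_1/K$ sets of at most $K$ elements each. It is enough to prove for each such set $\mathcal B$ that
\begin{equation}\label{goal}
\sum_{r\le R}\sum_{\varpi}|G(r,\varpi)|\ll\frac RL\,\delta NK,
\end{equation}
where
\[
G(r,\varpi)=\sum_{p\in\mathcal B,\ p\varpi\le T_r}\gamma(p,\varpi)F(rp\varpi).
\]

\emph{Step 1.} Let $\bar p$ be the inverse of $p$ modulo $\varpi$. Call $\varpi$ \emph{regular} if $\varpi\notin\mathcal B$ and the congruence
\[
\bar p_1+\dots+\bar p_h\equiv\bar p_{h+1}+\dots+\bar p_{2h}\pmod\varpi,\qquad p_i\in\mathcal B,
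\]
has at most $K^{2h}N^{-2/3}$ solutions. The corresponding equation in rational numbers has at most $h!K^h\le\frac12K^{2h}N^{-2/3}$ solutions. Any other tuple satisfies the congruence for only $O(\ell)$ primes $\varpi$, since $\varpi$ must divide a non-zero integer of size at most $2h(2Y)^{2h}$. So the number of irregular $\varpi$ is $\ll K+\ell N^{2/3}\ll N^{0.8}$.

Let $\varpi$ be regular and $|c_p|\le1$. Taking the $2h$-th moment over $s$, we find that
\begin{equation}\label{list}
\#\Bigl\{s\bmod\varpi:\ \Bigl|\sum_{p\in\mathcal B}c_pe(s\bar p/\varpi)\Bigr|\ge\delta K\Bigr\}\le2N^{1/3}\delta^{-2h}\le N^{0.4}.
\end{equation}

\emph{Step 2.} Say that a regular $\varpi$ is \emph{large for $r$} if $|G(r,\varpi)|\ge2\delta K$. Fix a set $\mathcal J$ of $J$ regular primes. We claim that
\begin{equation}\label{all}
\#\{r\le R:\ \text{every }\varpi\in\mathcal J\text{ is large for }r\}\le RL^{-2}N^{-J/20}.
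\end{equation}
Put $D_0=\prod_{p\in\mathcal B}p$ and $D=D_0\prod_{\varpi\in\mathcal J}\varpi$. Then
\[
N^J\le D\le(2Y)^{K+J}\le W\le R .
\]
Let $\xi_r=\{aD^*r^*/q\}$ and $t=t(r)=\lfloor D\xi_r\rfloor$, so that $0\le t<D$. For $p\in\mathcal B$ and $\varpi\in\mathcal J$ we have
\[
e_q\bigl(a(rp\varpi)^*\bigr)=e\Bigl(\frac{D\xi_r}{p\varpi}\Bigr)=e\Bigl(\frac{t\bar\varpi}{p}\Bigr)e\Bigl(\frac{t\bar p}{\varpi}\Bigr)+O(N^{-2}),
\]
where $\bar\varpi$ is the inverse of $\varpi$ modulo $p$. Define the \emph{type} of $r$ to be the triple
\[
t\bmod D_0,\qquad\lfloor T_r\rfloor,\qquad\lfloor Y^4\{br/q\}\rfloor .
\]
There are $O(Y^6D_0)$ types. The type determines $e(t\bar\varpi/p)$ and the condition $p\varpi\le T_r$, and it determines $e_q(brp\varpi)$ up to $O(Y^{-2})$. Therefore
\[
G(r,\varpi)=\sum_{p\in\mathcal B}c_{p,\varpi}\,e(t\bar p/\varpi)+O(KN^{-2}),
\]
where the numbers $|c_{p,\varpi}|\le1$ depend on $r$ only through its type.

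Suppose that every $\varpi\in\mathcal J$ is large for $r$. By (\ref{list}), once the type is fixed there are at most $N^{0.4}$ possibilities for $t$ modulo each $\varpi$. So $t$ takes $O(Y^6D_0N^{0.4J})$ values in all. By Lemma 5, with $aD^*$ in place of $a$, each value comes from $O(RN^{-J/2})$ integers $r$. The left side of (\ref{all}) is thus $O(Y^6D_0RN^{-J/10})$. This proves (\ref{all}), because $\log(Y^6D_0L^2)\ll K\ell\le J$ and $N\ge\ell^{10}$ tends to infinity with $q$.

\emph{Step 3.} Let $\nu(r)$ be the number of primes that are large for $r$. Summing (\ref{all}) over $\mathcal J$ gives
\[
\sum_{r\le R}\binom{\nu(r)}{J}\le\frac{N^J}{J!}\,RL^{-2}N^{-J/20}.
\]
Since $J\le N^{1/2}$, the binomial coefficient is at least $(N^{0.96}/2)^J/J!$ whenever $\nu(r)\ge N^{0.96}$. The number of such $r$ is therefore at most $RL^{-2}(2N^{-0.01})^J\le RL^{-2}$. By Lemma 1, the left side of (\ref{goal}) is
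\[
\ll RL^{-2}NK+\frac RL\bigl(N^{0.8}+N^{0.96}+\delta N\bigr)K .
\]
As $\delta\ge\max(N^{-0.04},L^{-1})$, this gives (\ref{goal}). $\Box$

\sect{\S 3. Proofs of theorems 1 and 2}

Both theorems rest on the following main lemma. Let $\mathcal D$ be the set of integers of the form $u$ or $up$, where
\[
u\le L,\qquad P^+(u)\le y<p\le Y .
\]
All its elements are at most $Z=LY$.

\stat{Lemma 7}{Let $x$ be $2\vep$-admissible and $(a,q)\le W$. Let $f$ be multiplicative with $|f|\le1$, and let $|\beta(d)|\le\tau(d)$. Define $g(dm)=\beta(d)f(m)$ whenever $P^+(d)\le Y<P^-(m)$. Then
\[
\sum_{n\le x}g(n)F(n)=\sum_{d\in\mathcal D}\beta(d)\sum_{r\le x/d}f(r)F(dr)+O\Bigl(\frac{x}{L\ell^{7}}\Bigr).
\]}

\textsc{Proof.} Write $n=dm$ as in the statement. By Lemma 1, the terms with $d>W$ contribute $\ll x\ell^2W^{-1/\log Y}\ll xL^{-2}$.

Now fix $d\le W$ and put $X=x/d$. Let $\omega_0(m)$ be the number of distinct primes in $(Y,W]$ that divide $m$. Using Ramar\'e's weights, we have
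\begin{multline*}
\sum_{\substack{m\le X,\ P^-(m)>Y\\ \omega_0(m)\ge1}}f(m)F(dm)\\
=\sum_{Y<p\le W}\ \sum_{\substack{m\le X/p\\ P^-(m)>Y}}\frac{f(p)f(m)}{\omega_0(m)+1}F(dpm)+O(X/Y).
\end{multline*}
The error comes from the pairs with $p\mid m$. Split the primes into ranges $N<p\le2N$, where $N=2^jY<W$. The number $M=X/N$ lies in $[xq^{-\vep},x]$, so it is $\vep$-admissible. Apply Lemma 4 with $T_m=\min(2N,W,X/m)$. It shows that the double sum is $\ll XY^{-5c}\le XL^{-5}$. After summation over $d$, these terms contribute $O(xL^{-5}\ell^2)$.

We are left with
\begin{equation}\label{left}
\sum_{d\le W,\ P^+(d)\le Y}\beta(d)\sum_{r\le x/d}f(r)F(dr),
\end{equation}
in which the inner sum has $O(x/(dL))$ terms. Let $u$ be the largest divisor of $d$ with $P^+(u)\le y$. By Lemma 1, the terms with $u>L$ contribute
\[
\ll\frac xL\,\ell^2(\log y)^2L^{-1/\log y}\ll\frac{x}{L\ell^7}.
\]

Every other $d\notin\mathcal D$ in (\ref{left}) can be written uniquely as $d=vp\varpi$ with $P^+(v)\le\varpi\le p$, and here $\varpi>y$. Fix $v$ and the ranges $N<\varpi\le2N$, $N_1<p\le2N_1$, where $N\le N_1<Y$ are of the form $2^jy$. We may assume that $vNN_1\le W$. Apply Lemma 6 to $F(vn)$ with
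\[
R=\frac{x}{vNN_1}\ge W,\qquad T_r=\frac{x}{vr}.
\]
We take $\gamma(p,\varpi)=\beta(vp\varpi)/(4\tau(v))$ if $(v,p,\varpi)$ is the above factorization of one of the remaining $d$, and $\gamma(p,\varpi)=0$ otherwise. The resulting bound is $O(\tau(v)v^{-1}xL^{-1}N^{-\sigma})$. Now $\sum\tau(v)/v\ll\ell^2$, there are $O(\ell)$ values of $N_1$, and $\sum_NN^{-\sigma}\ll y^{-\sigma}=\ell^{-10}$. The total is $O(xL^{-1}\ell^{-7})$. $\Box$

\medskip
\textsc{Proof of Theorem 2.} Use Lemma 7 with $\vep/2$ in place of $\vep$ and with $\beta=f$, so that $g=f$. Estimate the sums over $r$ by Lemma 1. This gives
\begin{align*}
S_q(x;f)\ll\frac xL\sum_{d\in\mathcal D}\frac1d&\le\frac xL\prod_{p\le y}\Bigl(1-\frac1p\Bigr)^{-1}\Bigl(1+\sum_{p\le Y}\frac1p\Bigr)\\
&\ll\frac xL(\log y)(\log\log Y)\ll\frac xL(\log\ell)^2.\qquad\Box
\end{align*}

From now on we take $\vep=0.1$. All our parameters are then defined by absolute constants, and every number in $[\sqrt q,q]$ is $2\vep$-admissible. We put $A=4(C+1)$, so that $L^A=Z^4$.

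\stat{Lemma 8}{If $(a,q)\le Z$ and $\sqrt q\,Z^3\le R\le q$, then
\[
\sum_{r\le R}F(r)\ll\frac{R}{L\ell^{7}}.
\]}

\textsc{Proof.} Apply Lemma 7 with $x=R$, $f=1$ and Vaughan's weight
\[
\beta(d)=\sum_{v\mid d,\ v\le Z}\mu(v).
\]
We have $\beta(1)=1$, and $\beta(d)=0$ for $1<d\le Z$. So the main term in Lemma 7 is exactly the sum to be estimated. On the other hand, Lemma 3 gives
\[
\sum_{n\le R}g(n)F(n)=\sum_{\substack{v\le Z\\ P^+(v)\le Y}}\mu(v)\sum_{n\le R/v}F(vn)\ll ZL^3R^{1/2}q^{1/4}.
\]
This is at most $RL^3Z^{-1/2}\le RL^{-2}$. $\Box$

\medskip
\textsc{Proof of Theorem 1.} For $1\le N<Z$ put
\[
\Sigma(N)=\sum_{r\le x/N}\ \Bigl|\sum_{\substack{d\in\mathcal D,\ N<d\le2N\\ d\le x/r}}f(d)F(dr)\Bigr|.
\]
By Cauchy's inequality and Lemma 1,
\[
\Sigma(N)^2\ll\frac{x}{NL}\sum_{d_1,d_2}\ \Bigl|\sum_{r\le x/\max(d_1,d_2)}F_{a',b'}(r)\Bigr|.
\]
Here $d_1,d_2\in\mathcal D\cap(N,2N]$ are coprime to $q$, $a'=a(d_1^*-d_2^*)$ and $b'=b(d_1-d_2)$. If $d_1\ne d_2$, then $(a',q)=(d_1-d_2,q)\le Z$. Moreover, the length of the inner sum is at least $x/Z\ge\sqrt q\,Z^3$. We use Lemma 8 for these pairs and Lemma 1 for $d_1=d_2$, and obtain
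\[
\Sigma(N)\ll\frac xL\bigl(N^{-1/2}+\ell^{-7/2}\bigr).
\]
Let $U\ge1$. Sum this over the $O(\ell)$ values $N=2^jU<Z$, and apply Lemma 7 with $\beta=f$. We arrive at
\begin{equation}\label{trunc}
S_q(x;f)=\sum_{\substack{d\in\mathcal D\\ d\le U}}f(d)\sum_{r\le x/d}f(r)F(dr)+O\Bigl(\frac xL\bigl(U^{-1/2}+\ell^{-2}\bigr)\Bigr).
\end{equation}
With $U=1$, Lemma 1 gives $S_q(x;f)\ll x/L\le x/\log x$. $\Box$

\sect{\S 4. Extremal values of the sum $\boldsymbol{S_q(x;f)}$}

\textsc{Proof of Theorem 3.} For $|z|=1$, let $f_z$ be the completely multiplicative function with $f_z(p)=z\overline{F(p)}$ for $p\nmid q$ and $f_z(p)=1$ for $p\mid q$. Then $S_q(x;f_z)$ is a polynomial in $z$. Its coefficient of $z^1$ is the number of primes $p\le x$, $p\nmid q$, and the maximum modulus of a polynomial on the unit circle is at least the modulus of any coefficient. The last assertion follows from the prime number theorem, since $q$ has $O(\log q)$ prime divisors. $\Box$

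\medskip
To find the exact constant we must remove the composite values of $r$ from (\ref{trunc}).

\stat{Lemma 9}{Let $q$ be prime, $q\nmid a$, $b=0$ and $\sqrt q\le X\le q$. Then, uniformly over multiplicative $f$ with $|f|\le1$,
\[
\sum_{r\le X,\ r\text{ composite}}f(r)F(r)=o(X/L).
\]}

\textsc{Proof.} Let $\omega(r)$ be the number of distinct prime factors of $r$. As in Lemma 7, the sum equals
\[
\sum_{W<p\le X/W}\ \sum_{1<r\le X/p}\frac{f(p)f(r)}{\omega(r)+1}F(pr)+O(X/W).
\]
Fix $0<\eta<c/4$. If $p$ is not $2\eta$-admissible, then $(\log p)/L$ is within $2\eta$ of one of the points $1/(2j)$ with $j<1/c$. By Mertens' theorem and Lemma 1, such primes contribute $O((\eta+L^{-1})X/L)$.

Split the other primes into $O(L^4)$ ranges $P<p\le P_1=P(1+L^{-3})$ with $P_1$ $\eta$-admissible. In each range replace the condition $r\le X/p$ by $r\le M=X/P$. The total error is $O(XL^{-2})$. Each range now gives a bilinear form $B$ with coefficients bounded by $1$. Two applications of H\"older's inequality give Karatsuba's bound (see the proof of Theorem 3 in \cite{BG2})
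\[
\Bigl(\frac{|B|}{P_1M}\Bigr)^{2ij}\le q\,\frac{E_i(P_1)}{P_1^{2i}}\,\frac{E_j(M)}{M^{2j}}
\]
for all positive integers $i,j$. Take $i=\lceil1/\eta\rceil$, and let $j$ be the least integer with $M^j\ge\sqrt q$. Then $j=O(1)$, because $M\ge W$. By Lemma 2 and (\ref{bg}), the right side is $\ll_\eta L^{O(1)}q^{-\eta}$. So these ranges contribute $o(X/L)$. Since $\eta$ can be taken arbitrarily small, the lemma follows. $\Box$

\medskip
\textsc{Proof of Theorem 4.} Lemma 8 and Lemma 9 with $f=1$ show that
\begin{equation}\label{primes}
\prsum_{p\le X}e_q(a_1p^*)=o(X/L)
\end{equation}
uniformly for $q\nmid a_1$ and $\sqrt q\,Z^3\le X\le q$. Fix an integer $U\ge2$. For large $q$, every $d\le U$ lies in $\mathcal D$ and is coprime to $q$. Hence (\ref{trunc}) and Lemma 9 give
\[
S_q(x;f)=\prsum_{p\le x}f(p)\sum_{d\le\min(U,\,x/p)}f(d)F(dp)+O\bigl(U^{-1/2}x/L\bigr)+o(x/L).
\]
By Cauchy's inequality and (\ref{primes}), the primes $p\le x/(U+1)$ contribute $O(U^{-1/2}x/L)+o(x/L)$. The values of $f$ at the remaining primes can be chosen independently of $f(1),\dots,f(U)$. So, up to the same errors, $\sup_f|S_q(x;f)|$ equals
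\[
\sup_f\sum_{j\le U}\ \prsum_{x/(j+1)<p\le x/j}\ \Bigl|\sum_{d\le j}f(d)\,e(\xi_p\,U!/d)\Bigr|,\qquad \xi_p=\Bigl\{\frac{a(U!\,p)^*}{q}\Bigr\}.
\]
By (\ref{primes}) and Weyl's criterion, the points $\xi_p$ are uniformly distributed as $p$ runs through each of these $U$ intervals. The functions of $\xi_p$ that occur here form an equicontinuous family, and their integrals over $[0,1]$ are the numbers $I_j(f)$. The prime number theorem therefore gives
\[
\frac{\log x}{x}\,\sup_f|S_q(x;f)|=\sup_f\sum_{j\le U}\frac{I_j(f)}{j(j+1)}+O(U^{-1/2})+o(1).
\]
Parseval's identity shows that $I_j(f)\le\sqrt j$. Letting $q\to\infty$ and then $U\to\infty$, we obtain the asymptotic formula.

Finally, $I_j(f)\ge|f(1)|=1$ for all $j$, and $I_2(f)=4/\pi$ for $f=1$. Hence
\[
1<\kappa\le\sum_{j=1}^\infty\frac1{\sqrt j\,(j+1)}=1.860\ldots\qquad\Box
\]

\renewcommand{\refname}{\normalsize Bibliography}
\end{document}
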